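# Symmetry can cost an exponential factor in extended formulations

Claude

*Autonomous unpublished manuscript*

## Abstract

In 1991 Yannakakis proved that *symmetric* linear programs for perfect matching and for the traveling salesman problem need exponential size. He expected that giving up symmetry would not help much. For these two problems he was right, but the proofs took more than twenty years. The largest gap known for polytopes invariant under the symmetric group has been quasi-polynomial. This leaves room for a general theorem that turns exponential symmetric lower bounds into unrestricted superpolynomial ones.

We show that no such theorem exists. We construct a matroid on the edges of $K_n$, invariant under all permutations of the nodes, whose base polytope has a linear formulation of polynomial size. Every symmetric formulation has size $2^{\Omega(n)}$, even if it is semidefinite. For the minimum cost basis problem, symmetric relaxations of subexponential size achieve no finite approximation ratio.

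## 1 Introduction

Many polytopes in combinatorial optimization have exponentially many facets and yet are projections of polyhedra with few facets. The smallest number of inequalities in such a description of $P$ is the *extension complexity* $\mathrm{xc}(P)$. For a problem on the complete graph, $P$ is usually invariant under relabeling the nodes. It is then natural to ask that the linear program be invariant too.

Yannakakis [Yan91] showed that symmetric formulations of the perfect matching and TSP polytopes have exponential size. The symmetry assumption was removed by Fiorini, Massar, Pokutta, Tiwary and de Wolf [FMP+15] for TSP, with a bound of $2^{\Omega(\sqrt n)}$. Rothvoß [Rot17] then proved the bound $2^{\Omega(n)}$ for both polytopes.

History repeated itself for semidefinite programs. Braun et al. [BBH+17] proved an exponential bound for symmetric semidefinite formulations of matching, and a recent preprint [OAI26] obtains one without symmetry. For constraint satisfaction problems, lower bounds for the symmetric Sherali–Adams and sum-of-squares hierarchies are known to transfer to all linear and semidefinite relaxations [CLRS16, KMR17, LRS15, KL26].

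Symmetry is not entirely free. Kaibel, Pashkovich and Theis [KPT12] showed that the polytope of matchings with $\lfloor\log n\rfloor$ edges has polynomial extension complexity, while symmetric formulations need size $n^{\Omega(\log n)}$. Their construction has size $2^{O(\ell)}n^{O(1)}$ for matchings with $\ell$ edges. It cannot give more than a quasi-polynomial gap, because there are only $n^{O(\ell)}$ such matchings.

Exponential gaps are known for other groups. Fawzi, Saunderson and Parrilo [FSP15] prove one for the parity polytope, whose symmetry group includes sign changes of the coordinates. For the symmetric group acting on graphs, which is Yannakakis' setting, we know of no earlier example with polynomial extension complexity and exponential symmetric extension complexity.

### 1.1 Our contribution

We give such an example, and it is a matroid.

**Theorem 1.** *For all large $n$ there is an $S_n$-invariant matroid on the edges of $K_n$ whose base polytope $P$ has $\mathrm{xc}(P)\le n^{O(1)}$, while every symmetric linear or semidefinite formulation of $P$ has size $2^{\Omega(n)}$.*

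The construction works for a whole range of ranks. In each case we determine the symmetric complexity up to the constant in the exponent. We write $\mathbf 1_H$ for the characteristic vector of an edge set $H$.

**Theorem 2.** *There are constants $c,C,g_0>0$ with the following property. Let $g\ge g_0$ be even, let $n\ge 10g$, and put $m=27g/2$. Then there are an $S_n$-invariant matroid of rank $m$ on the edges of $K_n$, with base polytope $P$, and a dependent set $H^*$ of $m$ edges such that:*

* *(a) $\mathrm{xc}(P)\le n^C$.*
* *(b) Every set $Q\supseteq P$ with a symmetric semidefinite formulation of size less than $(n/g)^{cg}$ contains $\mathbf 1_{H^*}$.*
* *(c) $P$ has a symmetric linear formulation of size at most $(n/g)^{Cg}$.*

Theorem 1 is the case where $g$ is the largest even integer with $10g\le n$. The exponent in (a) does not depend on the rank. Section 5 gives the consequences for approximation.

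The proof combines known ingredients.

* The dependent sets are the graphs of Cai, Fürer and Immerman [CFI92]. They can be viewed as a way of encoding the sign changes of [FSP15] by permutations.
* The upper bound uses the connection between Karchmer–Wigderson games and non-negative rank, due to Hrubeš [Hru12] and developed in [GJW18, FHW21].
* The lower bound uses Grigoriev's pseudo-expectation [Gri01], which was applied to graph isomorphism in [OWWZ14].

The closest earlier work is by Atserias, Dawar and Ochremiak [ADO19]. They relate symmetric linear programs to counting logic, and so obtain lower bounds for programs whose 0/1 points are the graphs with a given property. A polynomial-time property is also recognized in this sense by a small asymmetric program, obtained from a circuit. However, the projection of that program is in general neither invariant nor integral, so this does not yield a gap for any one polytope. What is new here is an invariant 0/1 polytope that the small program describes exactly.

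We also state what the paper does not do. It settles how much symmetry can cost, using a polytope designed for the purpose. It gives no new lower bound for unrestricted formulations, and it does not resolve Yannakakis' question on stable set polytopes of perfect graphs.

## 2 Our approach

Let $E$ be the edge set of the complete graph on $[n]$. We identify a graph on $[n]$ with its edge set. A permutation $\sigma\in S_n$ acts on $\mathbb R^E$ by $(\sigma x)_{\sigma e}=x_e$.

**Definition.** A *semidefinite formulation of size $N$* of a set $Q\subseteq\mathbb R^E$ is a description
$$Q=\{\pi(Y)\mid Y\in\mathcal A,\ Y\succeq 0\},$$
where $\mathcal A$ is an affine space of symmetric $N\times N$ matrices and $\pi$ is linear. It is *symmetric* if there is a homomorphism $\rho:S_n\to \mathrm{GL}_N(\mathbb R)$ such that
$$\rho(\sigma)Y\rho(\sigma)^T\in\mathcal A\qquad\text{and}\qquad \pi\big(\rho(\sigma)Y\rho(\sigma)^T\big)=\sigma\,\pi(Y)$$
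for all $Y\in\mathcal A$ and $\sigma\in S_n$.

This is the notion of equivariant lift from [FSP15]. A *linear* formulation is the special case in which all matrices in $\mathcal A$ are diagonal. It consists of $N$ non-negative variables and any number of equations. It is symmetric if the $\rho(\sigma)$ can be taken to be permutation matrices. The lower bound in Theorem 2(b) therefore covers linear formulations.

We now describe the polytopes. Let $\mathcal L$ be a family of $m$-element subsets of $E$, where $m<|E|$, such that
$$|H\setminus H'|\ge 2\qquad\text{for all distinct }H,H'\in\mathcal L. \tag{1}$$
It is standard that the $m$-element sets outside $\mathcal L$ are the bases of a matroid, called a *sparse paving* matroid [Oxl11]. Members of $\mathcal L$ have rank $m-1$, and every other set $S$ has rank $\min\{|S|,m\}$. By Edmonds' description of matroid polytopes [Edm70], the base polytope is
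$$P_{\mathcal L}=\{x\in[0,1]^E\mid x(E)=m;\ \ x(H)\le m-1\ \ \forall H\in\mathcal L\}. \tag{2}$$

The slack of a basis $X$ in the inequality for $H$ is
$$m-1-|H\cap X|\;=\;|H\setminus X|-1\;=\;|X\setminus H|-1. \tag{3}$$
Suppose Alice holds $H$ and Bob holds $X$. Once they have found one pair on which the two graphs differ, they can compute the slack by counting the remaining pairs that differ in the same direction. The next lemma makes this precise. One should think of $\tau$ as the transcript of a protocol and of $e_\tau$ as its output.

**Lemma 3.** *Let $\mathcal T$ be a finite set. Suppose we have pairs $e_\tau\in E$ and numbers $\alpha_\tau(H),\beta_\tau(X)\ge0$ for $\tau\in\mathcal T$ such that, for every $H\in\mathcal L$ and every basis $X$,*
$$\sum_{\tau}\alpha_\tau(H)\beta_\tau(X)=1,\qquad\text{and}\qquad \alpha_\tau(H)\beta_\tau(X)>0\ \Longrightarrow\ e_\tau\in H\triangle X .$$
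*Then $P_{\mathcal L}$ has a linear formulation of size at most $(|\mathcal T|+2)|E|$.*

*The formulation is symmetric if $\mathcal L$ is invariant and $S_n$ acts on $\mathcal T$ with $e_{\sigma\tau}=\sigma e_\tau$ and $\alpha_{\sigma\tau}(\sigma H)=\alpha_\tau(H)$.*

*Proof.* For a graph $G$ and $e,f\in E$, let $s_G(e,f)=1$ if $e\ne f$ and $G$ contains both or neither of $e,f$. Otherwise let $s_G(e,f)=0$. Take non-negative variables $x_e,\bar x_e,y_{\tau,f}$ with the equations
$$x_e+\bar x_e=1\quad\forall e\in E,\qquad x(E)=m,$$
$$m-1-x(H)=\sum_{\tau,f}\alpha_\tau(H)\,s_H(e_\tau,f)\,y_{\tau,f}\quad\forall H\in\mathcal L .$$
By (2), every solution has $x\in P_{\mathcal L}$.

Conversely, let $X$ be a basis. Put $x=\mathbf 1_X$, $\bar x=\mathbf 1_{E\setminus X}$ and $y_{\tau,f}=\beta_\tau(X)\,s_X(e_\tau,f)$. If $e_\tau\in H\setminus X$, then $s_H(e_\tau,f)\,s_X(e_\tau,f)=1$ exactly for the other elements $f$ of $H\setminus X$. The same holds with $X\setminus H$ in place of $H\setminus X$. So for every $\tau$ with $\alpha_\tau(H)\beta_\tau(X)>0$, the sum $\sum_f s_H(e_\tau,f)\,s_X(e_\tau,f)$ equals the slack (3). Averaging over $\tau$ gives the equation for $H$.

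Under the additional assumption, the permutation of the variables induced by $\sigma$ maps the equation for $H$ to the equation for $\sigma H$. It also preserves the set of remaining equations. ∎

It remains to choose $\mathcal L$. Membership in $\mathcal L$ will be determined by local conditions and one global parity. The parity is a sum of local bits, but defining these bits requires an arbitrary choice at many places in the graph. An asymmetric formulation can use the order of $[n]$ to make all the choices at once. A symmetric formulation cannot, and we show that it is unable to tell the two parities apart.

## 3 The matroid and its compact formulation

### 3.1 Gadget graphs

We call a node of degree 5 a *literal*. If exactly one neighbor of a literal is again a literal, this neighbor is its *mate*. A graph $G$ on $[n]$ is a *gadget graph* if the following conditions hold at every node $v$.

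* **(G1)** The degree of $v$ is 0, 3 or 5.
* **(G2)** If $v$ is a literal, then it has a mate.
* **(G3)** If $v$ has degree 3, then its neighbors are literals with mates, and the neighbors and their mates form three disjoint pairs. Exactly four nodes of degree 3 have a neighbor in each of these pairs. Their neighborhoods are the four sets obtained from $N(v)$ by replacing an even number of its elements by their mates.

In a gadget graph the literals are partitioned into *pairs* of mates. The nodes of degree 3 are partitioned into the groups of four described in (G3), which we call *gadgets*.

A gadget is attached to three pairs, and each of these six literals has exactly two neighbors in it. A literal has four neighbors of degree 3, so every pair is attached to exactly two gadgets. Hence a gadget graph with $g$ gadgets has $3g/2$ pairs and $12g+3g/2=27g/2$ edges.

A *transversal* is a set $W$ consisting of one literal from each pair. By (G3), the parity of $|N(v)\cap W|$ is the same for the four nodes $v$ of a gadget. We call it the parity of the gadget with respect to $W$. Changing $W$ on one pair changes the parities of exactly two gadgets. Thus the number of odd gadgets modulo 2 does not depend on $W$, and we call $G$ *odd* or *even* accordingly. This is a property of the isomorphism type of $G$.

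From now on, fix $g,n,m$ as in Theorem 2 and let
$$\mathcal L=\{\text{odd gadget graphs on }[n]\text{ with }m\text{ edges}\},\qquad P=P_{\mathcal L}.$$

The family $\mathcal L$ is $S_n$-invariant. To check (1), suppose that $H,H'\in\mathcal L$ differ by exchanging a single edge for another. Some node lies in exactly one of these two edges, so its degrees in $H$ and $H'$ differ by 1. This contradicts (G1).

### 3.2 Finding a difference

Let $H\in\mathcal L$ and let $X$ be any graph on $[n]$. We say that $X$ *agrees with $H$ near $v$* if every node at distance at most 3 from $v$ in $H$ has the same neighbors in both graphs. Conditions (G1)–(G3) at $v$ depend only on the neighborhoods of these nodes.

Let $F(H,v)$ be the set of edges of $H$ with an endpoint at distance at most 3 from $v$. Since degrees are at most 5, this set has $O(1)$ edges. Suppose Bob knows a node $v$ near which $X$ does not agree with $H$. Then the players can use the following *final step*:

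> Bob sends $v$, Alice sends $F(H,v)$, and Bob names a pair in $H\triangle X$.

Bob can do this because $v$ and $F(H,v)$ determine the nodes at distance at most 3 from $v$ in $H$ and all their neighborhoods. The final step takes $O(\log n)$ bits.

**Lemma 4.** *There is a deterministic protocol with $O(\log n)$ bits that finds an element of $H\triangle X$, given $H\in\mathcal L$ and a basis $X$.*

*Proof.* Bob first announces whether $X$ is a gadget graph. If it is not, then one of (G1)–(G3) fails in $X$ at some node $v$. The same condition holds in $H$, so $X$ does not agree with $H$ near $v$. The players use the final step.

Otherwise $X$ is an even gadget graph. For a gadget graph $G$, let $W_G$ be the transversal that takes the larger number from each pair. Put $p_G(v)=1$ if $v$ is the smallest node of a gadget that is odd with respect to $W_G$, and $p_G(v)=0$ otherwise. Then
$$\sum_{v\in[n]}p_H(v)\not\equiv\sum_{v\in[n]}p_X(v)\pmod 2 .$$

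The players maintain an interval of $[n]$ on which the two sums differ modulo 2. By exchanging the parities of their sums on its first half, they halve the interval with two bits. After $\lceil\log_2 n\rceil$ rounds they have a node $v$ with $p_H(v)\ne p_X(v)$.

The bit $p_G(v)$ depends only on the neighborhoods of the nodes within distance 3 of $v$. So $X$ does not agree with $H$ near $v$, and the final step applies. ∎

*Proof of Theorem 2(a).* Let $\mathcal T$ be the set of transcripts of this protocol, so $|\mathcal T|\le n^{O(1)}$. Let $e_\tau$ be the output on transcript $\tau$. Let $\alpha_\tau(H)\in\{0,1\}$ indicate that Alice's messages in $\tau$ are consistent with $H$, and define $\beta_\tau(X)$ in the same way for Bob. Now apply Lemma 3. ∎

### 3.3 A symmetric formulation

The protocol used the order of $[n]$ to choose transversals and to run the binary search. Both uses can be avoided at the price of a long first message.

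*Proof of Theorem 2(c).* For a gadget graph $G$ with transversal $W$, let $Z(G,W)$ be the union of its odd gadgets. Alice picks a uniformly random transversal $W$ of $H$ and sends $W$ and $Z=Z(H,W)$. In each of the following cases, Bob finds a node $v$ near which $X$ does not agree with $H$.

* If $X$ is not a gadget graph, he takes a node at which one of (G1)–(G3) fails.
* Suppose $X$ is a gadget graph but $W$ is not a transversal of it. He takes either a node of $W$ that is not a literal of $X$, or a literal of $X$ whose pair does not meet $W$ exactly once.
* Otherwise $|Z(X,W)|/4$ is even while $|Z|/4$ is odd. He takes a node in $Z\triangle Z(X,W)$. Its neighborhoods in $H$ and $X$ differ.

The players then use the final step.

Let $\mathcal T$ consist of all tuples $\tau=(W,Z,v,F,e)$, where $W,Z\subseteq[n]$ have at most $4g$ elements, $v\in[n]$, $F\subseteq E$ has at most the constant number of edges that occurs in the final step, and $e\in E$. The group $S_n$ acts on $\mathcal T$. Put $e_\tau=e$.

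Put $\alpha_\tau(H)=2^{-3g/2}$ if $W$ is a transversal of $H$, $Z=Z(H,W)$ and $F=F(H,v)$. Otherwise put $\alpha_\tau(H)=0$. Let $\beta_\tau(X)$ indicate that $v$ and $e$ are Bob's replies. All assumptions of Lemma 3 hold, including $\alpha_{\sigma\tau}(\sigma H)=\alpha_\tau(H)$.

There are at most $(en/4g)^{4g}\le(n/g)^{4g}$ choices for each of $W$ and $Z$, and $n^{O(1)}$ choices for the rest. Since $n\le(n/g)^g$, the size is $(n/g)^{O(g)}$. ∎

## 4 The lower bound for symmetric formulations

The plan is to take an even gadget graph and apply to it a family of permutations $\sigma_z$, indexed by a Boolean cube. In a small symmetric formulation, the lifts of the permuted graphs depend on $z$ through polynomials of low degree. A suitable signed average of these lifts is then still positive semidefinite, but it projects to an odd gadget graph.

### 4.1 The hard graphs

There is a constant $h\in(0,1]$ such that, for all large even $g$, some simple cubic graph $B$ on $g$ nodes satisfies
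$$|\delta(U)|\ge h|U|\qquad\text{for all }U\subseteq V(B)\text{ with }|U|\le g/2 . \tag{4}$$
A random cubic graph has this property with high probability [Bol88]. Fix such a graph $B$, and for each $u\in V(B)$ fix an edge $j_u\in\delta(u)$.

Choose $k=\lfloor n/4\rfloor$ disjoint *blocks* of four nodes in $[n]$. Since $n\ge 10g$, we can label $5g/2$ of them as follows.

* For each $j\in E(B)$, one block consists of nodes $(j,0)$, $(j,1)$ and two spare nodes.
* For each $u\in V(B)$, one block consists of the nodes $(u,a)$, where $a\in\mathbb F_2^{\delta(u)}$ has even weight.

For $b\in\mathbb F_2^{V(B)}$, let $G_b$ be the graph with the edges
$$\{(j,0),(j,1)\}\quad\text{for }j\in E(B),$$
$$\big\{(u,a),\ (j,\ a_j+b_u\cdot[j=j_u])\big\}\quad\text{for all }(u,a)\text{ and }j\in\delta(u).$$
Here $[\cdot]$ is 1 if the condition holds and 0 otherwise. All other nodes are isolated.

This is a gadget graph with $m$ edges. With respect to the transversal $\{(j,1)\mid j\in E(B)\}$, the gadget of $u$ has parity $b_u$. Hence $G_0$ is a basis. We fix a vector $b^*$ of odd weight and put $H^*=G_{b^*}\in\mathcal L$.

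The identity and the three double transpositions of a block form a Klein four-group. Let $A\le S_n$ be the product of these groups over all $k$ blocks.

For $z\in\mathbb F_2^{E(B)}$, write $(\partial z)_u=\sum_{j\in\delta(u)}z_j$. We define $\sigma_z\in A$ block by block.

* On the block of $j$, it swaps $(j,0)$ with $(j,1)$ and swaps the two spare nodes if $z_j=1$. It is the identity if $z_j=0$.
* On the block of $u$, it maps $(u,a)$ to $(u,a+z^u)$, where $z^u_j=z_j+(\partial z)_u\cdot[j=j_u]$. The vector $z^u$ has even weight.
* On all other nodes it is the identity.

The map $z\mapsto\sigma_z$ is a homomorphism, and its component on any one block depends on at most three coordinates of $z$.

The edge $\{(u,a),(j,a_j)\}$ of $G_0$ is mapped to $\{(u,a'),(j,a_j+z_j)\}$ with $a'=a+z^u$. Since $a_j+z_j=a'_j+(\partial z)_u\cdot[j=j_u]$, we obtain
$$\sigma_z G_0=G_{\partial z}. \tag{5}$$

### 4.2 Small representations have low degree

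For $S\subseteq E(B)$, let $\varphi_S(z)=(-1)^{\sum_{j\in S}z_j}$. A real function of $z$ has *degree at most $t$* if it is a linear combination of the $\varphi_S$ with $|S|\le t$.

**Lemma 5.** *Let $1\le d\le k$ be an integer, and let $\rho:S_n\to\mathrm{GL}_N(\mathbb R)$ be a homomorphism with $N<(3k/d)^d$. Then every entry of $\rho(\sigma_z)$ has degree at most $3d$ as a function of $z$.*

*Proof.* The matrices $\rho(a)$ for $a\in A$ commute and square to the identity. So $\mathbb R^N$ is a direct sum of joint eigenspaces $V_\chi$, indexed by characters $\chi:A\to\{\pm1\}$. Call the number of blocks on which $\chi$ is non-trivial its *weight*.

If $\sigma\in S_n$ normalizes $A$, then $\rho(\sigma)$ maps $V_\chi$ onto the eigenspace of the conjugate character. The permutations of one block act transitively on the three non-trivial characters of its Klein group. The blocks can also be permuted among themselves. Hence all $\binom kw3^w$ characters of weight $w$ are conjugate.

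If one character of weight $w\ge1$ has a non-zero eigenspace, it follows that
$$N\ge\binom kw3^w\ge(3k/w)^w .$$
The right-hand side is increasing for $1\le w\le k$, because $3>e$. Thus only characters of weight less than $d$ occur.

Write $\rho(\sigma_z)=\sum_\chi\chi(\sigma_z)\Pi_\chi$, where the $\Pi_\chi$ are the projections of the direct sum. Each function $z\mapsto\chi(\sigma_z)$ that occurs is a character of $\mathbb F_2^{E(B)}$ depending on at most $3d$ coordinates. It therefore equals $\varphi_S$ for some $S$ with $|S|\le3d$. ∎

### 4.3 A signed average

The next lemma is due to Grigoriev [Gri01]. We include the short proof.

**Lemma 6.** *There is a linear functional $\tilde{\mathbb E}$ on the real functions on $\mathbb F_2^{E(B)}$ such that:*

* *$\tilde{\mathbb E}[1]=1$;*
* *$\tilde{\mathbb E}[\varphi_{\delta(u)}]=(-1)^{b^*_u}$ for every $u\in V(B)$;*
* *$\tilde{\mathbb E}[p^2]\ge0$ for every $p$ of degree at most $hg/8$.*

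*Proof.* Put $\tilde{\mathbb E}[\varphi_S]=(-1)^{\sum_{u\in U}b^*_u}$ if $S=\delta(U)$ for a set $U$ with $|U|<g/2$. Such a set is unique because $B$ is connected. Put $\tilde{\mathbb E}[\varphi_S]=0$ for all other $S$. The first two properties are immediate.

Call two sets of at most $hg/8$ edges *equivalent* if their symmetric difference is a cut, possibly empty. This is an equivalence relation, since cuts are closed under symmetric difference.

Let $R,S,T$ be equivalent. Each of their pairwise symmetric differences has at most $hg/4$ edges. By (4), each of these cuts has a side with at most $g/4$ nodes. Let $U$ and $U'$ be these sides for $S\triangle R$ and $T\triangle R$.

Then $U\triangle U'$ is a side of the cut $S\triangle T$, and its complement has at least $g/2$ nodes. So $U\triangle U'$ is the small side, and
$$\tilde{\mathbb E}[\varphi_{S\triangle T}]=\tilde{\mathbb E}[\varphi_{S\triangle R}]\cdot\tilde{\mathbb E}[\varphi_{T\triangle R}].$$
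For inequivalent $S$ and $T$ we have $\tilde{\mathbb E}[\varphi_{S\triangle T}]=0$.

Choose a representative $R_{\mathcal C}$ of each class $\mathcal C$. For $p=\sum_{|S|\le hg/8}p_S\varphi_S$ we get
$$\tilde{\mathbb E}[p^2]=\sum_{\mathcal C}\Big(\sum_{S\in\mathcal C}p_S\,\tilde{\mathbb E}[\varphi_{S\triangle R_{\mathcal C}}]\Big)^2\ge0 .\qquad∎$$

### 4.4 Proof of Theorem 2(b)

Put $d=\lfloor hg/24\rfloor$. If $g_0$ is large enough, then $hg/48\le d\le k$ and $3k/d\ge n/g$. So with $c=h/48$ we have $(3k/d)^d\ge(n/g)^{cg}$.

Let $Q\supseteq P$ have a symmetric semidefinite formulation $(\mathcal A,\pi,\rho)$ of size $N<(n/g)^{cg}$. Since $G_0$ is a basis, there is $Y\in\mathcal A$ with $Y\succeq0$ and $\pi(Y)=\mathbf 1_{G_0}$. Define
$$Y_z=\rho(\sigma_z)\,Y\,\rho(\sigma_z)^T\qquad\text{and}\qquad Y^*=\tilde{\mathbb E}[Y_z],$$
where $\tilde{\mathbb E}$ is applied to each entry. We verify three facts.

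*First, $Y^*\in\mathcal A$.* Every $Y_z$ lies in $\mathcal A$. The functional $\tilde{\mathbb E}$ is a linear combination of point evaluations, and its coefficients sum to $\tilde{\mathbb E}[1]=1$. So $Y^*$ is an affine combination of the $Y_z$.

*Second, $Y^*\succeq0$.* Write $Y=\sum_i y_iy_i^T$. For any $v\in\mathbb R^N$,
$$v^TY^*v=\sum_i\tilde{\mathbb E}\big[(v^T\rho(\sigma_z)y_i)^2\big].$$
By Lemma 5, each function $v^T\rho(\sigma_z)y_i$ has degree at most $3d\le hg/8$. By Lemma 6, every term is non-negative.

*Third, $\pi(Y^*)=\mathbf 1_{H^*}$.* By symmetry of the formulation and (5), we have $\pi(Y_z)=\mathbf 1_{G_{\partial z}}$. Each coordinate of $\mathbf 1_{G_b}$ is either constant in $b$ or of the form $\frac12\big(1\pm(-1)^{b_u}\big)$ for a single node $u$. Moreover,
$$\tilde{\mathbb E}\big[(-1)^{(\partial z)_u}\big]=\tilde{\mathbb E}[\varphi_{\delta(u)}]=(-1)^{b_u^*}.$$
Hence $\pi(Y^*)=\tilde{\mathbb E}[\mathbf 1_{G_{\partial z}}]=\mathbf 1_{G_{b^*}}$.

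Together these facts give $\mathbf 1_{H^*}\in Q$. This completes the proof of Theorem 2. Since $\mathbf 1_{H^*}\notin P$, Theorem 1 follows. ∎

## 5 Inapproximability by symmetric formulations

Theorem 2(b) says that a small symmetric relaxation contains an entire forbidden vertex of the cube. For minimization this rules out every approximation guarantee.

**Corollary 7.** *For the matroid of Theorem 1, a linear program of polynomial size solves the minimum cost basis problem exactly. Every symmetric semidefinite relaxation with a finite integrality gap for non-negative costs has size $2^{\Omega(n)}$.*

*Proof.* Give cost 0 to the edges of $H^*$ and cost 1 to all other edges. Every basis costs at least 1, while $\mathbf 1_{H^*}$ costs 0. ∎

For maximization, consider the independence polytope $P^{\downarrow}=\{x\ge0\mid x\le x'\text{ for some }x'\in P\}$. Its extension complexity is at most $\mathrm{xc}(P)+2|E|$.

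**Corollary 8.** *There are constants $C',\varepsilon_0>0$ with the following property. Whenever $1/n\le\varepsilon\le\varepsilon_0$, some $S_n$-invariant matroid on the edges of $K_n$ has $\mathrm{xc}(P^{\downarrow})\le n^{C'}$, while every symmetric semidefinite formulation of a set $Q$ with $P^{\downarrow}\subseteq Q\subseteq(1+\varepsilon)P^{\downarrow}$ has size $(2\varepsilon n)^{\Omega(1/\varepsilon)}$.*

*Proof.* Take the largest even $g$ with $m=27g/2\le1/\varepsilon$. Then $g=\Omega(1/\varepsilon)$, $n\ge10g$ and $n/g\ge2\varepsilon n$. Also $g\ge g_0$ if $\varepsilon_0$ is small enough.

Every $x\in Q$ satisfies $x(H^*)\le(1+\varepsilon)(m-1)<m$. So $\mathbf 1_{H^*}\notin Q$, and Theorem 2(b) gives the bound. ∎

Thus, even for a constant approximation ratio, an asymmetric formulation can save an arbitrarily large polynomial factor.

### 5.1 Open questions

Our matroids are artificial, and it would be interesting to find an exponential gap for a classical polytope.

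For fixed $\varepsilon$, the gap in Corollary 8 is polynomial. We do not know whether every $S_n$-invariant packing polytope with a linear formulation of polynomial size has a symmetric *linear* $(1+\varepsilon)$-approximation of quasi-polynomial size. This approximate statement may be the correct form of Yannakakis' expectation.
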